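\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Syl}{\mathrm{Syl}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hp}{\mathcal{H}_p}
\newcommand{\Hs}{\mathcal{H}^*_p}

\title{A short proof of the Qian--Zeng theorem\\ on character degrees and codegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Qian and Zeng determined the finite groups in which a given prime $p$ never divides both the degree and the codegree of an irreducible character. We give a shorter proof of their theorem. It treats $p$-solvable and non-$p$-solvable groups together and avoids all of their computer calculations.
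\end{abstract}

\section{Introduction}

Let $\chi$ be an irreducible complex character of a finite group $G$. As in \cite{QWW}, the integer
\[
\mathrm{cod}(\chi)=|G:\ker\chi|/\chi(1)
\]
is called the \emph{codegree} of $\chi$. Much of the structure of $G$ is reflected in the way $\chi(1)$ and $\mathrm{cod}(\chi)$ share their prime divisors. Gagola and Lewis \cite{GL} showed that the degree always divides the codegree exactly when $G$ is nilpotent. Liang and Qian \cite{LQ} treated the opposite extreme, where the two numbers are always coprime.

Qian and Zeng \cite{QZ} imposed coprimality at a single prime $p$. In their terminology, $G$ is an \emph{$\Hp$-group} if no $\chi\in\Irr(G)$ has both degree and codegree divisible by $p$. Our purpose is to give a simpler proof of their classification. In the statement, a Sylow subgroup is \emph{T.I.} if it meets each of its other conjugates trivially. The \emph{natural module} for $\SL_2(q)$, where $q$ is a power of $p$, is $\F_q^2$ regarded as a module over $\F_p$.

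\begin{mainthm}[Qian--Zeng]\label{A}
Let $p$ be a prime, $G$ a finite group, $N=\bO^{p'}(G)$ and $V=\bO_p(N)$. Then $G$ is an $\Hp$-group precisely in the following cases.
\begin{description}
\item[(1)] A Sylow $p$-subgroup of $G$ is abelian and normal.
\item[(2)] $N=N'\rtimes P$ for a cyclic T.I. Sylow $p$-subgroup $P$ of $N$.
\item[(3)] $p=3$ and $N\cong\mathrm{ASL}_2(3)=\F_3^2\rtimes\SL_2(3)$.
\item[(4)] $V$ is elementary abelian of order $p^{pm}$, the group $N/V$ is Frobenius with complement of order $p$ and cyclic kernel $K/V$ of order $(p^{pm}-1)/(p^m-1)$, and $K$ is Frobenius with kernel $V$.
\item[(5)] $N$ is nonabelian simple, and
 \begin{description}
 \item[(5a)] $p>2$ and the Sylow $p$-subgroups of $N$ are cyclic; or
 \item[(5b)] $N\cong\PSL_2(p^f)$ with $f\ge2$; or
 \item[(5c)] $(N,p)$ is $(\PSL_3(4),3)$, $(M_{11},3)$ or $({}^2F_4(2)',5)$.
 \end{description}
\item[(6)] $p>2$, $\bO_{p'}(N)>1$, the quotient $N/\bO_{p'}(N)$ is nonabelian simple, and
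 \begin{description}
 \item[(6a)] the Sylow $p$-subgroups of $N$ are cyclic and T.I.; or
 \item[(6b)] $N\cong\SL_2(p^f)$ with $f\ge2$; or
 \item[(6c)] $p=3$, $N$ is perfect, $\bO_{p'}(N)\le\mathbf Z(N)$ and $N/\bO_{p'}(N)\cong\PSL_3(4)$.
 \end{description}
\item[(7)] $\bC_N(V)=V$, and
 \begin{description}
 \item[(7a)] $V$ is the natural module for $N/V\cong\SL_2(q)$, where $q=p^f\ge4$; or
 \item[(7b)] $p=3$ and $N=V\rtimes H$, with $H\cong\SL_2(13)$ irreducible on $V\cong\F_3^6$; or
 \item[(7c)] $p=3$ and $N=V\rtimes H$, with $H\cong\SL_2(5)$ irreducible on $V\cong\F_3^4$.
 \end{description}
\end{description}
\end{mainthm}

Call $G$ an \emph{$\Hs$-group} if all its irreducible characters of degree divisible by $p$ have $p$-defect zero. Such a group is an $\Hp$-group. The next result is also in \cite{QZ}, where the list in (c) is deduced from Theorem~\ref{A}. We argue in the other direction.

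\begin{mainthm}[Qian--Zeng]\label{B}
For a prime $p$ and a finite group $G$, the following are equivalent.
\begin{description}
\item[(a)] $G$ is an $\Hs$-group.
\item[(b)] The Sylow $p$-subgroups of $G$ are abelian and T.I.
\item[(c)] $G$ is as in case (1), (2), (5) or (6) of Theorem~\ref{A}.
\end{description}
\end{mainthm}

The original proof of Theorem~\ref{A} sorts the $p$-solvable groups by $p$-length and the remaining groups by their $p$-solvable radical, and it analyses the action on $V$ separately in the two branches. We first show that $G/V$ is always an $\Hs$-group (Proposition~\ref{core}). This settles the case $V=1$. When $1<V<N$, it makes the T.I. property of $N/V$ available before the module is examined. All nontrivial elements of a Sylow $p$-subgroup of $N/V$ then have the same fixed points on $\Irr(V)$, and if there are $r$ of these, we obtain
\[
|V|=r^k,\qquad |\Syl_p(G)|=1+r+\dots+r^{k-1},\qquad 2\le k\le p .
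\]
With these relations a single argument (Proposition~\ref{module}) yields cases (3), (4) and (7). They also exclude the groups $2^{1+4}.\mathsf A_5$, $\PSL_2(11)$ and $M_{11}$, which are eliminated by computer in \cite{QZ}. The same count, read backwards, proves the converse.

\begin{rmk}
The proof still depends on the classification of finite simple groups, through published theorems stated in Section~2.
\begin{itemize}
\item Like \cite{QZ}, we quote the It\^o--Michler and Malle--Navarro theorems, the list of simple groups with T.I. Sylow subgroups, and the classifications of primitive $p$-exceptional and of transitive linear groups. Standard results from \cite{BCLP} and \cite{KS} take the place of the facts on almost simple groups used there.
\item We do not invoke the Kessar--Malle theorem \cite{KM}, or the results on modules and extensions that \cite{QZ} takes from \cite{GGL,Pal,QY,Zha}. No cohomology group has to be computed.
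\item Several ideas are taken from \cite{QZ}: Lemmas~\ref{normal} and~\ref{unique} in substance, the count of vectors by Sylow subgroups, the multiplication by an extendible character in Proposition~\ref{core}, and the use of Schur multipliers. The hypothesis of Proposition~\ref{module} is of a kind studied by Zhang \cite{Zha}, P\'alfy \cite{Pal} and Casolo \cite{Cas}. Irreducibility, and primitivity for odd $p$, are due to Zhang. The link between blocks and the T.I. property is due to Pazderski and Tiedt \cite{PT}. We prove what we need of all these.
\end{itemize}
\end{rmk}

Section~2 lists the quoted results, Section~3 contains three lemmas on $\Hp$-groups, and Section~4 proves Theorem~\ref{B} and then Theorem~\ref{A}.

\section{Auxiliary results}

All groups are finite. Our notation for characters is that of \cite{Isa}, and $X^\sharp$ is the set of nontrivial elements of a group $X$.

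The subgroup $\bO^{p'}(G)$ is generated by the Sylow $p$-subgroups of $G$. So if $G=\bO^{p'}(G)$, then $G/G'$ is a $p$-group, and a normal subgroup that centralizes one Sylow $p$-subgroup is central. If $\chi\in\Irr(G)$ lies over $\theta\in\Irr(\bO^{p'}(G))$, then $\chi(1)_p=\theta(1)_p$. Hence $G$ is an $\Hs$-group if and only if $\bO^{p'}(G)$ is.

Suppose that $P\in\Syl_p(G)$ is abelian and $x\in P$. The Sylow $p$-subgroups of $G$ containing $x$ are then those of $\bC_G(x)$. Therefore
\begin{equation}\label{TI}
P\text{ is T.I.}\iff P\unlhd\bC_G(x)\text{ for all }x\in P^\sharp .
\end{equation}
If $D$ is a normal $p'$-subgroup, then $\bC_{G/D}(xD)=\bC_G(x)D/D$. So this property passes from $G$ to $G/D$, and it passes back when $D$ is central.

\begin{thm}\label{chars}
Let $P\in\Syl_p(G)$.
\begin{description}
\item[(1)] {\rm(It\^o--Michler \cite[Theorem 5.4]{Mic})} If all irreducible characters of $G$ have $p'$-degree, then $P\unlhd G$.
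\item[(2)] {\rm(\cite[Theorem A]{MN})} If all irreducible characters in the principal $p$-block have $p'$-degree, then $P$ is abelian.
\item[(3)] {\rm(\cite{Dad,BF})} In a $p$-block whose defect groups are cyclic or of order $p^2$, all irreducible characters have height zero.
\item[(4)] {\rm(\cite[Theorems 2--4, Lemma 5]{BCLP})} A nonabelian minimal normal subgroup of $G$ has a nonprincipal irreducible character that extends to $G$.
\end{description}
\end{thm}

\begin{thm}\label{sylow}
Let $N=\bO^{p'}(N)$ and $P\in\Syl_p(N)$.
\begin{description}
\item[(1)] {\rm(\cite{KS}; see also \cite[proof of Theorem 2.1]{MN})} If $P$ is abelian, then $N/\bO_{p'}(N)$ is a direct product of an abelian $p$-group and of nonabelian simple groups of order divisible by $p$.
\item[(2)] {\rm(\cite{Bla}, \cite[Proposition 1.3]{BM})} If $N$ is nonabelian simple, then $P$ is abelian and T.I. exactly in cases (5a)--(5c) of Theorem~\ref{A}.
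\end{description}
\end{thm}

The list in \cite{BM} also contains $\mathrm{PSU}_3(q)$, ${}^2B_2(q)$ and ${}^2G_2(q)$ in their defining characteristic, $McL$ for $p=5$, and $J_4$ for $p=11$. In these groups $P$ is nonabelian. In case (5c) we have $|P|=p^2$. The Schur multipliers of $M_{11}$ and ${}^2F_4(2)'$ are trivial, and the $p'$-part of that of $\PSL_2(p^f)$, $f\ge2$, has order $\gcd(2,p-1)$; see \cite{Atl}.

A linear group is \emph{primitive} if it does not permute the summands of any nontrivial direct decomposition of the underlying space.

\begin{thm}\label{linear}
Let $H\le\GL(U)=\GL_d(p)$ be irreducible and primitive, with nontrivial abelian Sylow $p$-subgroups. If all orbits of $H$ on $U$ have $p'$-length, then one of the following holds.
\begin{description}
\item[(i)] $H\le\GaL_1(p^d)$.
\item[(ii)] $H$ has a normal subgroup $\SL_2(q)$ for which $U$ is the natural module.
\item[(iii)] $|U|=3^4$, and either $\SL_2(5)\unlhd H\le\GaL_2(9)$ or $H$ has a normal extraspecial subgroup of order $2^5$.
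\item[(iv)] $|U|=3^5$.
\item[(v)] $|U|=3^6$ and $H\cong\SL_2(13)$.
\end{description}
\end{thm}

\begin{proof}
Combine \cite[Theorem 1]{GLP} with Hering's list of transitive linear groups \cite[Appendix 1]{Lie}. The entries with $d=2$ fall under (ii), since an irreducible subgroup of $\GL_2(p)$ of order divisible by $p$ contains $\SL_2(p)$. Every other entry not shown above contains $\SL_a(q)$ ($a\ge3$), $\mathrm{Sp}_{2a}(q)$ ($a\ge2$) or $G_2(q)'$ with $q$ a power of $p$, or else has $p=2$ and contains $\mathsf A_6$ or $M_{23}$. Its Sylow $p$-subgroups are therefore nonabelian.
\end{proof}

\section{Basic results on $\Hp$-groups}

It is clear that quotients of $\Hp$-groups are $\Hp$-groups. The first lemma deals with normal subgroups.

\begin{lem}\label{normal}
Let $G$ be an $\Hp$-group and $M\unlhd G$.
\begin{description}
\item[(1)] If $\chi\in\Irr(G)$ has degree divisible by $p$ and lies over $\theta\in\Irr(M)$, then $\theta(1)_p=|M:M\cap\ker\chi|_p$.
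\item[(2)] $M$ is an $\Hp$-group.
\item[(3)] $\bO_p(G)$ is abelian and lies in the kernel of every $\chi\in\Irr(G)$ of degree divisible by $p$.
\end{description}
\end{lem}

\begin{proof}
For (1) we may factor out $\ker\chi$, so that $\chi(1)_p=|G|_p$. Now $\theta(1)$ divides $|M|$ and $\chi(1)/\theta(1)$ divides $|G:M|$ by \cite[Corollary 11.29]{Isa}. Hence $\theta(1)_p=|M|_p$.

Part (2) follows, because $\theta(1)$ divides $\chi(1)$ and $M\cap\ker\chi\le\ker\theta$.

If $M=\bO_p(G)$ in (1), then $\theta(1)=|M:M\cap\ker\chi|\ge\theta(1)^2$, so $M\le\ker\chi$. In particular $M$ has no nonlinear irreducible character.
\end{proof}

\begin{lem}\label{unique}
Let $G$ be an $\Hp$-group whose Sylow $p$-subgroups are not normal, and suppose that $V=\bO_p(G)>1$. Then each $\lambda\in\Irr(V)^\sharp$ is fixed by exactly one Sylow $p$-subgroup of $G$. Moreover, $V$ is elementary abelian and not cyclic.
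\end{lem}

\begin{proof}
Let $T$ be the inertia group of $\lambda$. By Lemma~\ref{normal}(3) and the Clifford correspondence, $\lambda$ is linear, $|G:T|$ is prime to $p$, and every $\psi\in\Irr(T|\lambda)$ has $p'$-degree. Since $(\det\psi)_V=\lambda^{\psi(1)}$, some power of $\det\psi$ extends $\lambda$. By Gallagher's theorem, all irreducible characters of $T/V$ have $p'$-degree. Theorem~\ref{chars}(1) now gives the first assertion.

Two distinct Sylow $p$-subgroups thus fix nontrivial subgroups of $\Irr(V)$ that meet trivially, so $V$ is not cyclic. Finally, suppose that $\lambda^p\ne1$. Let $P$ be the Sylow $p$-subgroup fixing $\lambda$, and take $\mu$ of order $p$ fixed by a different one. The Sylow $p$-subgroup fixing $\lambda\mu$ fixes $(\lambda\mu)^p=\lambda^p$, so it is $P$. Then $P$ fixes $\mu$, a contradiction.
\end{proof}

\begin{lem}\label{pnil}
An $\Hp$-group with a normal $p$-complement is an $\Hs$-group.
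\end{lem}

\begin{proof}
Write $G=D\rtimes P$ with $P\in\Syl_p(G)$. By Lemma~\ref{normal}(3), $G/D$ is abelian. Let $\chi\in\Irr(G)$ have degree divisible by $p$ and lie over $\theta\in\Irr(D)$. The inertia group $T$ of $\theta$ is normal in $G$, and $\theta$ has an extension $\hat\theta$ to $T$ by coprimality.

For each $\mu\in\Irr(T/D)$, the character $(\hat\theta\mu)^G$ is irreducible of degree $\chi(1)$, while $\hat\theta\mu$ has $p'$-degree. Lemma~\ref{normal}(1) with $M=T$ gives $P\cap T\le\ker(\hat\theta\mu)$. As this holds for every $\mu$, we have $P\cap T=1$. Hence $T=D$ and $\chi(1)_p=|P|$.
\end{proof}

\section{Main results}

We begin with the $\Hs$-groups.

\begin{proof}[Proof of Theorem~\ref{B}]
Let $P\in\Syl_p(G)$, $N=\bO^{p'}(G)$ and $D=\bO_{p'}(N)$.

\emph{(b) implies (c).} We may assume that $P$ is not normal. By \eqref{TI} applied to $N/D$, a nonabelian simple direct factor of $N/D$ centralizes no nontrivial $p$-element. So Theorem~\ref{sylow}(1) shows that $N/D$ is either a $p$-group or a nonabelian simple group.

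Let $P$ be cyclic. If $N/D$ is a $p$-group, then $D=N'$ and (2) holds. Otherwise $p>2$ by Burnside's normal complement theorem, and (5a) or (6a) holds.

Let $P$ be noncyclic. Then $D$ is generated by the subgroups $\bC_D(x)$ with $x\in P^\sharp$ \cite[Theorem 6.2.4]{Gor}, so it normalizes $P$ by \eqref{TI}. Hence $[D,P]=1$ and $D\le\mathbf Z(N)$. As $P$ is not normal, $N/D$ is nonabelian simple and $N$ is perfect. Theorem~\ref{sylow}(2) and the Schur multipliers recorded after it leave (5b), (5c), (6b) and (6c).

\emph{(c) implies (b).} This is immediate in cases (1), (2) and (6a). In the other cases $D$ is central in $N$, and Theorem~\ref{sylow}(2) applies to $N/D$.

\emph{(b) and (c) imply (a).} It suffices to consider $N$. In case (1) it is abelian. In cases (5b) and (6b), each of its character degrees equals $p^f$ or divides $p^f\pm1$. In the remaining cases $P$ is cyclic or of order $p^2$. Every defect group is an intersection of two Sylow $p$-subgroups \cite[Corollary 4.21]{Nav}, so it is trivial or conjugate to $P$. Now apply Theorem~\ref{chars}(3).

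\emph{(a) implies (b).} All irreducible characters in the principal block have $p'$-degree, so $P$ is abelian by Theorem~\ref{chars}(2). Suppose that $P$ is not T.I. Let $Q>1$ be maximal among the intersections of two distinct Sylow $p$-subgroups, and put $C=\bC_G(Q)$. The Sylow $p$-subgroups of $C/Q$ are abelian, T.I. and not normal. By Theorem~\ref{chars}(1) and the implications already proved, $C/Q$ has a character of $p$-defect zero.

Since $Q$ is central in $C$, the group $C$ has a block with defect group $Q$ \cite[Theorem 9.10]{Nav}. So does $\mathbf N_G(Q)$, in which $C$ is normal of $p'$-index \cite[Theorem 9.26]{Nav}, and so does $G$ by Brauer's first main theorem. A character $\chi$ of height zero in this block has $1<\chi(1)_p<|P|$, contrary to (a).
\end{proof}

\subsection{$\Hp$-groups with $\bO_p(G)=1$}

\begin{prop}\label{core}
If $G$ is an $\Hp$-group, then $G/\bO_p(G)$ is an $\Hs$-group.
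\end{prop}

\begin{proof}
We may assume that $\bO_p(G)=1$ and, by Lemma~\ref{normal}(2), that $G=\bO^{p'}(G)$. Put $D=\bO_{p'}(G)$ and $X=G/D$. By Lemma~\ref{pnil} we may assume that $X$ is not a $p$-group, so its Sylow $p$-subgroups are not normal.

It suffices to show that $X$ is simple. Indeed, a normal subgroup $M\not\le D$ of $G$ then satisfies $MD=G$, so it has $p'$-index and equals $G$. Every nonprincipal irreducible character of $G$ therefore has a kernel of $p'$-order, and for such a character $p'$-codegree means $p$-defect zero.

Suppose that $E/D=\bO_p(X)$ is nontrivial. By Lemma~\ref{unique} it is not cyclic, and by Lemma~\ref{pnil} the group $E$ is an $\Hs$-group. Of the cases in Theorem~\ref{B}(c), only (1) allows a $p$-solvable group with noncyclic Sylow $p$-subgroups. Hence $1<\bO_p(E)\le\bO_p(G)$, a contradiction. So every minimal normal subgroup of $X$ is nonabelian of order divisible by $p$.

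Next we claim that every $\chi\in\Irr(X)$ of degree divisible by $p$ is faithful. Otherwise let $A\le\ker\chi$ be minimal normal in $X$. If a nonprincipal $\theta\in\Irr(A)$ has an extension $\psi$ to $X$, then $\psi\chi$ is irreducible by Gallagher's theorem, and its kernel meets $A$ trivially. Lemma~\ref{normal}(1) applied to $\psi\chi$ gives
\begin{equation}\label{zero}
\theta(1)_p=|A|_p .
\end{equation}
By Theorem~\ref{chars}(4), such a pair $\theta,\psi$ exists. Then $p$ divides $\psi(1)$, so $|X:\ker\psi|_p=\psi(1)_p=|A|_p$. Thus $A\times\ker\psi$ has $p'$-index in $X$, and so equals $X$. Now every irreducible character of $A$ extends to $X$, and \eqref{zero} holds for all nonprincipal $\theta$. This gives $|A|=\sum_{\theta\in\Irr(A)}\theta(1)^2\equiv1\pmod p$, which is false.

By the claim, $X$ is an $\Hs$-group. As $\bO_p(X)=\bO_{p'}(X)=1$, Theorem~\ref{B} shows that $X$ is simple.
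\end{proof}

\subsection{$\Hp$-groups with $\bO_p(G)>1$}

Lemma~\ref{unique} and Proposition~\ref{core} lead to the following situation.

\begin{prop}\label{module}
Let $H=\bO^{p'}(H)$ have $n>1$ Sylow $p$-subgroups, and assume that they are abelian and T.I. Let $U\ne0$ be a finite $\F_p[H]$-module in which each nonzero vector is fixed by exactly one Sylow $p$-subgroup. Then $U$ is faithful and irreducible, and one of the following holds.
\begin{description}
\item[(a)] $H\cong\SL_2(q)$ with $q=p^f>2$, and $U$ is the natural module.
\item[(b)] $|U|=p^{pm}$, and $H$ is Frobenius with complement of order $p$. Its kernel is cyclic of order $(p^{pm}-1)/(p^m-1)$ and acts semiregularly on $U^\sharp$.
\item[(c)] $p=3$, and $(H,|U|)$ is $(\SL_2(13),3^6)$ or $(\SL_2(5),3^4)$.
\end{description}
\end{prop}

\begin{proof}
\emph{Step 1. Counting.} Let $P\in\Syl_p(H)$, $r=|\bC_U(P)|$ and $d=\dim U$. The stabilizer of a nonzero vector has a unique Sylow $p$-subgroup, which is a Sylow $p$-subgroup of $H$. Since $P$ is T.I., it follows that
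\begin{equation}\label{fix}
\bC_U(x)=\bC_U(P)\quad\text{for all }x\in P^\sharp .
\end{equation}
By hypothesis $|U|-1=n(r-1)$. Thus $r-1$ divides $|U|-1$, and $|U|$ is a power of $r$. If $x\in P$ has order $p$, then $(x-1)^p=0$ on $U$, so $|U|\le r^p$ by \eqref{fix}. Hence
\begin{equation}\label{count}
|U|=r^k,\qquad n=1+r+\dots+r^{k-1},\qquad 2\le k\le p,\qquad k\mid d .
\end{equation}
In particular $r=(n-1)_p$, so $n$ determines $|U|$. Any nonzero submodule satisfies the same hypothesis, and therefore $U$ is irreducible. Also $|P|\le r$, because $P$ permutes the other $n-1$ Sylow $p$-subgroups semiregularly.

In Steps 2 and 3 we assume that $U$ is faithful.

\smallskip
\emph{Step 2. The primitive case.} All orbits on $U$ have $p'$-length, so we go through Theorem~\ref{linear}.

(i) Identify $U$ with a field, and let $K$ be the group of field multiplications lying in $H$. It is cyclic and semiregular on $U^\sharp$. Since $H/K$ is cyclic, $H=K\rtimes P$. An element $x\in P^\sharp$ acts as $u\mapsto au^\sigma$, where the field automorphism $\sigma$ has the same order as $x$. Its fixed space is one-dimensional over the fixed field of $\sigma$, so $o(x)=k$ by \eqref{fix}. Hence $|P|=k=p$. From $H=\bO^{p'}(H)$ we get $K=[K,P]$. Therefore $\bC_K(P)=1$ and $|K|=n$, and (b) holds.

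(ii) A transvection fixes $q$ vectors, so $r=q$ by \eqref{fix}. Then $|P|\le q$, and hence $H=\SL_2(q)$. This is (a) if $q>2$, and (b) with $m=1$ if $q=2$.

(iii) By \eqref{count}, $k=2$ and $n=10$. Let $E$ be a normal $2$-subgroup of $H$. The number $|E:\bC_E(P)|$ of $E$-conjugates of $P$ is a power of $2$ dividing $10$, and it is congruent to $1$ modulo $3$ by Sylow's theorem in $EP$. So it equals $1$, and $E$ is central. In particular $E$ is not extraspecial. Thus $\SL_2(5)\unlhd H\le\bO^{3'}(\GaL_2(9))=\SL_2(9)$. As $\mathsf A_5$ is self-normalizing in $\PSL_2(9)\cong\mathsf A_6$, we obtain (c).

Case (iv) contradicts \eqref{count}, and case (v) gives (c).

\smallskip
\emph{Step 3. The imprimitive case.} Suppose that $H$ permutes the summands of $U=U_1\oplus\dots\oplus U_t$, where $t>1$. Take $u\in U_i^\sharp$ and $v\in U_j^\sharp$ with $i\ne j$. The Sylow $p$-subgroup $Q$ fixing $u+v$ permutes $\{u,v\}$. If $|P|>2$, some element of $Q^\sharp$ fixes both $u$ and $v$, and then so does $Q$ by \eqref{fix}. Varying $u$ and $v$, we find that one Sylow $p$-subgroup fixes all of $U$, contrary to $k\ge2$.

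So $|P|=2$, $k=2$ and $n=2^{d/2}+1$. If $d\ne6$, Zsigmondy's theorem \cite{Zsi} provides a prime $\ell$ modulo which $2$ has order $d$. Then $\ell$ divides $n$, and $\ell>d\ge t$. An element of order $\ell$ in $H$ would be irreducible on $U$ and yet stabilize each $U_i$. Hence $d=6$, and $H$ has exactly nine involutions.

Since $|H|$ is twice an odd number, any product of two involutions has odd order. Let $x\ne y$ be involutions and $g\in\langle xy\rangle^\sharp$. Then $g$ commutes with no involution $z$, for otherwise the element $xz$ of odd order would invert $g$. So $\langle xy\rangle$ acts semiregularly on the nine involutions, and hence on $U^\sharp$. In particular $xy$ has order $3$ or $9$.

If $xy$ has order $3$, then $1+xy+yx=0$ in $\mathrm{End}(U)$, so $x+y=xyx$ is again an involution. This cannot happen for all pairs, since the involutions and $0$ would form an additive group of order $10$ in characteristic $2$. Thus some $xy$ has order $9$. The dihedral group $\langle x,y\rangle$ then contains all nine involutions and equals $H$. This is (b) with $m=3$.

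\smallskip
\emph{Step 4. Faithfulness.} In general, let $Z$ be the kernel of the action. It fixes $\bC_U(P)$ pointwise, so it normalizes $P$, and $Z\cap P=1$ by \eqref{fix}. Thus $Z$ is a central $p'$-subgroup. As $H/H'$ is a $p$-group, $Z\le H'$, and so $Z$ is a quotient of the Schur multiplier of $H/Z$.

By Steps 2 and 3, $H/Z$ is one of the groups in (a)--(c). Its Sylow subgroups for primes other than $p$ are cyclic or generalized quaternion, so its multiplier is a $p$-group \cite[Kapitel V, \S25]{Hup}. Therefore $Z=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Note that $V=\bO_p(G)$, and put $H=N/V$. When $V$ is elementary abelian, $U=\Irr(V)$ is its dual module. Faithfulness, irreducibility and the number of fixed points of an element are the same for $U$ and $V$, and the natural module for $\SL_2(q)$ is self-dual. We shall also use the following observation.
\begin{quote}
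$(*)$ If $p$ is odd, $V$ is a faithful irreducible $H$-module, and $H$ has a central involution, then $N$ splits over $V$.
\end{quote}
Indeed, an involution $z\in N$ mapping to it inverts $V$, and $N=V\rtimes\bC_N(z)$ by the Frattini argument.

\smallskip
\emph{Necessity.} Let $G$ be an $\Hp$-group, so that $N$ is one too. If $V=N$, then (1) holds by Lemma~\ref{normal}(3). If $V=1$, then (1), (2), (5) or (6) holds by Proposition~\ref{core} and Theorem~\ref{B}.

Let $1<V<N$. By the same two results, the Sylow $p$-subgroups of $H$ are abelian and T.I. They are not normal, as $\bO_p(H)=1$. By Lemma~\ref{unique}, Proposition~\ref{module} applies to $H$ and $U$. In particular $\bC_N(V)=V$. In view of $(*)$, conclusion (a) gives (3) or (7a), conclusion (b) gives (4), and conclusion (c) gives (7b) or (7c).

\smallskip
\emph{Sufficiency.} Theorem~\ref{B} covers (1), (2), (5) and (6). In cases (3), (4) and (7), the Sylow $p$-subgroups of $G/V$ are abelian and T.I., so $G/V$ is an $\Hs$-group. It remains to show that for each $\lambda\in U^\sharp$, all characters in $\Irr(N|\lambda)$ have $p'$-degree. By the Clifford correspondence, this follows from two claims.

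\smallskip
\emph{Claim 1. The stabilizer $P$ of $\lambda$ in $N$ is a Sylow $p$-subgroup.}

This is clear for the natural module, so consider (4), (7b) and (7c), where $|H|_p=p$. Here no nontrivial $p'$-element of $H$ fixes a point of $U^\sharp$. In (4) this is part of the hypothesis. In (7b) and (7c), the unique involution acts as $-1$. An element of prime order $\ell>3$ is conjugate to its inverse, so its set of eigenvalues is closed under cubing and inversion. It therefore has at least four eigenvalues other than $1$ if $\ell=5$, and at least six if $\ell=7$ or $13$. In each case this number is $\dim U$, so $1$ is not an eigenvalue.

It follows that the stabilizers in $H$ of points of $U^\sharp$ have order $1$ or $p$, and that the sets $\bC_U(Q)^\sharp$ with $Q\in\Syl_p(H)$ are disjoint. In the three cases there are $(p^{pm}-1)/(p^m-1)$, $91$ and $10$ such sets. Since $\dim\bC_U(Q)\ge(\dim U)/p$, each set has at least $p^m-1$, $8$ and $8$ elements, respectively. The products are $p^{pm}-1$, $3^6-1$ and $3^4-1$. So these sets cover $U^\sharp$, which proves the claim.

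\smallskip
\emph{Claim 2. The group $P/\ker\lambda$ is abelian.}

The subgroup $V/\ker\lambda$ is central in it, so the claim holds if $|P/V|=p$. This leaves (7a), where $P/V$ is elementary abelian. If $p$ is odd, then $P$ splits over $V$ by $(*)$, and the claim follows. If $p=2$, each $x\in P\setminus V$ acts on $V=\F_q^2$ as a transvection, whence
\[
x^2\in\bC_V(x)=[V,x]\le\ker\lambda .
\]
Thus $P/\ker\lambda$ has exponent $2$ and is abelian.
\end{proof}

\end{document}
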